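\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,cite,hyperref}
\usepackage{tikz}
\tikzstyle{edge}=[shorten <=2pt, shorten >=2pt, >=stealth, line width=1.2pt]
\tikzstyle{vertex}=[circle, fill=white, draw, minimum size=6pt, inner sep=0pt]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bF}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Set-Homogeneous Structures Need Not Be Homogenizable,\\ but Interpret No Infinite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

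\begin{abstract}
A countable structure is set-homogeneous if any two isomorphic finite substructures lie in one orbit of its automorphism group. The generic circular triangle-free graph is set-homogeneous but not homogeneous, and it becomes homogeneous when two definable relations are added. We construct a set-homogeneous structure with a finite relational signature for which no finite number of definable relations suffices. Its automorphism group is primitive, and its age is described by forbidden substructures on at most seven vertices.

We also prove that no set-homogeneous structure with a finite relational signature interprets an infinite group. This extends a theorem of Macpherson (1991) about homogeneous structures. The two results settle two problems of Assari, Hosseinzadeh, and Macpherson.
\end{abstract}

\section{Introduction}

A countable relational structure $\bM$ is \textit{homogeneous} if every isomorphism between finite substructures extends to an automorphism. A weaker condition, which goes back to Fra\"iss\'e and Pouzet, asks only that \emph{some} isomorphism extends: $\bM$ is \textit{set-homogeneous} if for any two isomorphic finite substructures there is an automorphism that maps one onto the other. It is natural to ask how far apart these conditions are.

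For finite graphs they coincide~\cite{ronse}. For infinite graphs they are separated by the generic circular triangle-free graph $\mathbb C_3$. Its vertices form a countable dense subset of the circle with no two points at angle $2\pi/3$, and two vertices are adjacent if the angle between them exceeds $2\pi/3$. Up to complementation, this is the graph $R(3)$ of Droste, Giraudet, Macpherson, and Sauer.

\begin{theorem}[\cite{dgms}]
The graph $\mathbb C_3$ is set-homogeneous but not homogeneous.
\end{theorem}

Bodirsky and Guzm\'an-Pro~\cite{bgp} described the finite induced subgraphs of $\mathbb C_3$ by four forbidden graphs. They also showed that $\mathbb C_3$ becomes homogeneous after adding a local betweenness relation and a separation relation. Both relations have an existential and a universal definition. For instance, an independent triple does not show which of its vertices is the middle one, but further vertices can certify this, and certificates never contradict each other.

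Following Covington~\cite{covington}, a structure is \textit{homogenizable} if it becomes homogeneous after adding finitely many relations that are definable without parameters. Thus $\mathbb C_3$ is homogenizable. The set-homogeneous digraphs in~\cite{gmpr} and the four infinite set-homogeneous hypergraphs in~\cite{ahm} are likewise built from homogeneous structures with the same automorphism group. Assari, Hosseinzadeh, and Macpherson posed two problems about set-homogeneous structures with a finite relational signature.
\begin{itemize}
\item Find one that is not homogenizable~\cite[Problem 5.2.5]{ahm}.
\item Show that none of them interprets an infinite group~\cite[Problem 5.2.6]{ahm}.
\end{itemize}
The second statement was proved by Macpherson~\cite{macpherson} for homogeneous structures, and hence it holds for homogenizable ones. To our knowledge, both problems have remained open.

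\medskip
\textbf{Contributions.} We solve both problems. For every set $I$ of positive integers we construct a primitive set-homogeneous structure $\bM_I$, in a fixed signature of five relations, that is homogenizable if and only if $I$ is finite (Theorem~\ref{thm:main}). If $I$ contains all positive integers, then $\bM_I$ is finitely bounded, just as $\mathbb C_3$ is (Corollary~\ref{cor:bounded}).

The construction resembles the homogeneous expansion in~\cite{bgp}: a hidden relation is decided by witnesses, and all witnesses agree. In our case the hidden relation is a parity on cycles, and the role of the independent triple is played by arbitrarily long odd cycles (Figure~\ref{fig:L}). Parity is a known obstruction to homogenizability; see Cherlin and Lachlan~\cite{cl} and Atserias and Toru\'nczyk~\cite{at}. The difficulty is that a parity which is invisible on a finite set usually splits the copies of that set into two orbits, and set-homogeneity forbids this. We arrange that every finite substructure either contains a witness, or has no cycle, or has an automorphism that exchanges the two parities.

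\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
 \node[vertex,label=left:{$0$}] (r) at (0,0) {};
 \foreach \i in {1,2,3}{
  \node[vertex,label=above:{$\i$}] (a\i) at (\i,0.7) {};
  \node[vertex,label=below:{$-\i$}] (b\i) at (\i,-0.7) {};}
 \foreach \u/\v in {r/a1,a1/a2,a2/a3,a3/b3,b3/b2,b2/b1,b1/r} \draw[edge] (\u) to (\v);
\end{scope}
\begin{scope}[xshift=5cm]
 \node[vertex] (r) at (0,0) {};
 \foreach \i in {1,2,3}{
  \node[vertex] (a\i) at (\i,0.7) {};
  \node[vertex] (b\i) at (\i,-0.7) {};}
 \foreach \u/\v in {r/a1,a1/a2,a2/a3,a3/b3,b3/b2,b2/b1,b1/r} \draw[edge,->] (\u) to (\v);
\end{scope}
\begin{scope}[xshift=10cm]
 \node[vertex] (r) at (0,0) {};
 \foreach \i in {1,2,3}{
  \node[vertex] (a\i) at (\i,0.7) {};
  \node[vertex] (b\i) at (\i,-0.7) {};}
 \foreach \u/\v in {r/a1,a1/a2,a2/a3,a3/b3,b3/b2,b2/b1,b1/r} \draw[edge,<-] (\u) to (\v);
\end{scope}
\end{tikzpicture}
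\caption{The rooted odd cycle $\bL_3$, with levels increasing from left to right, and one orientation from each of its two switching classes. The reflection $i\mapsto -i$ exchanges the classes.}
\label{fig:L}
\end{figure}

We then turn to groups. In a set-homogeneous structure, tuples of length $\ell$ that agree on all short subtuples lie in at most $\ell!$ orbits. We show that an interpretable infinite group forces this number to be $2^{\Omega(\ell^2)}$ (Theorem~\ref{thm:count}), which solves the second problem (Corollary~\ref{cor:groups}). As in~\cite{macpherson}, we pass to an elementary abelian subgroup and apply a Ramsey theorem. Two orbits suffice for the contradiction there, and the new step is to produce many.

Section~\ref{sec:prelim} fixes terminology. Sections~\ref{sec:cycles} and~\ref{sec:ax} contain the construction. Section~\ref{sec:groups} treats groups and can be read directly after Section~\ref{sec:prelim}.

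\section{Preliminaries}
\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$ and $X\sd Y$ for the symmetric difference of two sets. For model theoretic background see~\cite{hodges}.

\subsection{Graphs}

Graphs are simple, and cycles need not be induced. Let $O$ be an orientation of a graph and let $X$ be a set of vertices. The orientation $O^X$ is obtained by reversing every edge with exactly one end in $X$. This operation is called \textit{switching}; see~\cite{bc} for the case of tournaments. Since $(O^X)^Y=O^{X\sd Y}$, the orientations of a graph fall into \textit{switching classes}. The restrictions of the members of a switching class to an induced subgraph form a switching class of that subgraph.

Given a cycle $v_1,\dots,v_n$, an edge $v_iv_{i+1}$ (indices modulo $n$) is \textit{forward} if it is oriented from $v_i$ to $v_{i+1}$.

\begin{observation}\label{obs:switch}
Two orientations of a graph are in the same switching class if and only if on every cycle their numbers of forward edges have the same parity. In particular, a forest has one switching class and a cycle has two. Every reflection of an odd cycle exchanges its two classes.
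\end{observation}
\begin{proof}
The edges on which the orientations differ form an edge cut if and only if every cycle contains an even number of them. A reflection of a cycle of length $n$ turns an orientation with $f$ forward edges into one with $n-f$ forward edges.
\end{proof}

\subsection{Structures}

All structures are countable, substructures are induced, and the empty structure is allowed. The \textit{age} $\Age(\bM)$ is the class of finite structures that embed into $\bM$. We call $\bM$ \textit{finitely bounded} if its age is described by finitely many forbidden substructures, and \textit{$n$-homogeneous} if every isomorphism between substructures with $n$ vertices extends to an automorphism. It is \textit{primitive} if $\Aut(\bM)$ is transitive and preserves no equivalence relation other than equality and the full relation.

A class of finite structures has the \textit{amalgamation property} if any two members with a common substructure $\bA$ have embeddings into a third member that agree on $\bA$. We use Fra\"iss\'e's theorem in the following form. A non-empty class of finite relational structures that has countably many isomorphism types, is closed under isomorphisms and substructures, and has the amalgamation property is the age of a homogeneous structure.

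\subsection{Logic}

Two tuples are \textit{conjugate} if they lie in the same orbit of $\Aut(\bM)$. By the Ryll-Nardzewski theorem, an infinite structure $\bM$ is $\omega$-categorical if and only if there are finitely many orbits on $\ell$-tuples for every $\ell$. In that case each orbit is definable without parameters. Every infinite set-homogeneous structure with a finite relational signature is therefore $\omega$-categorical.

Tuples $a$ and $b$ of length $\ell$ are \textit{$r$-equivalent} if $(a_{i_1},\dots,a_{i_r})$ and $(b_{i_1},\dots,b_{i_r})$ are conjugate for all $i_1,\dots,i_r\in[\ell]$.

\begin{observation}\label{obs:equiv}
Let $\bM$ be a structure with a finite relational signature.
\begin{enumerate}
\item If $\bM$ is homogenizable, then there is an $r$ such that any two $r$-equivalent tuples are conjugate.
\item If $\bM$ is set-homogeneous and $r\ge2$ bounds the arities of its relations, then every $r$-equivalence class of $\ell$-tuples meets at most $\ell!$ orbits.
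\end{enumerate}
\end{observation}
\begin{proof}
Adding definable relations does not change the automorphism group. If $r\ge 2$ bounds all arities in such an expansion, then for $r$-equivalent tuples $a$ and $b$ the map $a_i\mapsto b_i$ is an isomorphism between substructures of the expansion. This gives the first statement. In the second, some automorphism maps the set of entries of $b$ onto the set of entries of $a$. So $b$ is conjugate to the image of $a$ under one of the at most $\ell!$ permutations of that set.
\end{proof}

A group $\Gamma$ is \textit{interpretable} in $\bM$ if there are a finite tuple $c$ of parameters, a set $\Delta\subseteq V(\bM)^d$, and a surjection $\pi\colon\Delta\to\Gamma$ such that $\Delta$ and the preimages of equality and of the graph of multiplication are definable over $c$. Every automorphism of $\bM$ that fixes $c$ then induces an automorphism of $\Gamma$.

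\section{Rooted odd cycles}
\label{sec:cycles}

We begin with the finite structures on which the parity will be hidden. They have a graph relation $E$ and a binary relation $\prec$. For $m\ge1$, the \textit{rooted odd cycle} $\bL_m$ has the vertices $-m,\dots,m$. Its edges are $\{i,i+1\}$ for $-m\le i<m$, together with $\{-m,m\}$, and $i\prec j$ holds if and only if $|i|<|j|$. The reflection $\rho\colon i\mapsto -i$ is an automorphism of $\bL_m$.

The purpose of $\prec$ is to let finitely many universal axioms exclude all other structures that contain a cycle. If $x\prec y$, we say that $x$ is \textit{below} $y$ and that $y$ is \textit{above} $x$.

\medskip
\noindent\textit{Universal level axioms}
\begin{description}
\item[UL1] $\prec$ is irreflexive and transitive, and $x\prec z$ implies that $x\prec y$ or $y\prec z$.
\item[UL2] No three distinct vertices are pairwise incomparable.
\item[UL3] If $x\prec y\prec z$, then $\lnot E(x,z)$.
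\item[UL4] No vertex has two distinct neighbours below it.
\item[UL5] If $x$ has two distinct neighbours above it, then every $y\ne x$ is above $x$.
\item[UL6] If $E(x,y)$ and $x,y$ are incomparable, then no vertex is above $x$.
\end{description}

By UL1, incomparability is an equivalence relation whose classes, called \textit{levels}, are linearly ordered by $\prec$. By UL2, a level has at most two vertices. Each $\bL_m$ satisfies all six axioms.

\begin{lemma}\label{lem:cycle}
Let $\bA$ be a finite graph with a relation $\prec$ satisfying the level axioms. Then either $\bA$ is a forest, or $\bA\cong\bL_m$ for some $m\ge1$.
\end{lemma}
\begin{proof}
Suppose that $\bA$ has a cycle $C$. Let $u$ be a vertex of $C$ on the lowest level that $C$ meets. If one of its two neighbours on $C$ were on the level of $u$, then by UL6 so would be the other, contrary to UL2. Hence both are above $u$, and by UL5 the first level of $\bA$ is $\{u\}$.

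Let $v$ be a vertex of $C$ on the highest level that $C$ meets. By UL4, one of its neighbours $v'$ on $C$ is on the same level. By UL6, this is the last level of $\bA$.

Deleting the edge $vv'$ from $C$ leaves two paths, from $u$ to $v$ and from $u$ to $v'$, that share only $u$. By UL3, each of them meets every level. Hence every level after the first consists of exactly one vertex from each path, and both paths visit the levels in increasing order. By UL3, UL4, and UL6 there are no further edges. Thus $\bA\cong\bL_m$, where $m+1$ is the number of levels.
\end{proof}

\section{Axiomatization}
\label{sec:ax}

The structures of the previous section cannot be amalgamated among themselves. We therefore add a relation $W$ that will hold between the two sides of an amalgam, and we require the level axioms only on sets that avoid $W$. In return, every pair in $W$ has to reveal the hidden parity of every cycle.

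\subsection{Universal axioms}

Let $\tau=\{E,\prec,W,O,D\}$, where the first three symbols are binary, $O$ has arity four, and $D$ has arity five. A pair $p=\{x,y\}$ with $W(x,y)$ is a \textit{witness}. A set or structure that contains no witness is \textit{plain}. The words edge, cycle, and forest always refer to $E$. For witnesses $p=\{x,y\}$ and $q=\{x',y'\}$ we put
\[
O_p=\{(u,v)\colon O(x,y,u,v)\}\qquad\text{and}\qquad D_{pq}=\{u\colon D(x,y,x',y',u)\}.
\]
Axiom UW1 below makes this notation well defined.

\medskip
\noindent\textit{Universal edge axioms}
\begin{description}
\item[UE1] $E$ and $W$ are irreflexive and symmetric. If $W(x,y)$, then $\lnot E(x,y)$ and $x\not\prec y$.
\item[UE2] Every plain set of at most four vertices satisfies the level axioms.
\end{description}

\noindent\textit{Universal witness axioms}
\begin{description}
\item[UW1] $O(x,y,u,v)$ implies $W(x,y)$, and $D(x,y,x',y',u)$ implies $W(x,y)\land W(x',y')$. Both relations are invariant under exchanging $x$ with $y$, and $D$ also under exchanging $x'$ with $y'$.
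\item[UW2] For every witness $p$, the relation $O_p$ is an orientation of $E$.
\item[UW3] For all witnesses $p,q,s$, we have $D_{ps}=D_{pq}\sd D_{qs}$.
\item[UW4] For all witnesses $p,q$, we have $O_q=(O_p)^{D_{pq}}$.
\end{description}

Each of these axioms is a universal sentence with at most seven variables. The level axioms have at most four variables, so by UE2 they hold in every plain set. By UW3 we have $D_{pp}=\varnothing$ and $D_{pq}=D_{qp}$.

We regard $\bL_m$ as a $\tau$-structure in which $W$, $O$, and $D$ are empty. For a set $I$ of positive integers, let $\cK_I$ be the class of finite $\tau$-structures that satisfy the edge and witness axioms and embed no $\bL_m$ with $m\notin I$. Every proper substructure of $\bL_m$ is a forest, so $\bL_m\in\cK_I$ if and only if $m\in I$.

\subsection{Extension lemmas}

A \textit{switched structure} is a pair $(\bA,\Sigma)$, where $\bA\in\cK_I$ and $\Sigma$ is a switching class of the graph $(V(\bA),E)$ that contains $O_p$ for every witness $p$ of $\bA$. Every $\bA\in\cK_I$ has such a class. If $\bA$ is plain, any class will do. Otherwise there is exactly one, by UW4.

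We encode $\Sigma$ by relations $P_n$ for $n\ge3$. The relation $P_n(v_1,\dots,v_n)$ holds if $v_1,\dots,v_n$ is a cycle with an even number of forward edges in the members of $\Sigma$. By Observation~\ref{obs:switch}, these relations are well defined and determine $\Sigma$. Let $\cK_I^*$ be the resulting class of relational structures. It is closed under substructures, and passing to a substructure restricts $\Sigma$.

A \textit{frame} of $(\bA,\Sigma)$ consists of an orientation $T\in\Sigma$ and a set $X_p\subseteq V(\bA)$ for each witness $p$, such that
\begin{equation}\label{eq:frame}
O_p=T^{X_p}\qquad\text{and}\qquad D_{pq}=X_p\sd X_q\qquad\text{for all witnesses }p,q.
\end{equation}
A frame is restricted to a substructure by restricting $T$ and the sets $X_p$ for the witnesses $p$ of the substructure.

\begin{lemma}\label{lem:frame}
Let $\bA$ be a substructure of $\bB\in\cK_I^*$. Then every frame of $\bA$ is the restriction of a frame of $\bB$. In particular, every structure in $\cK_I^*$ has a frame.
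\end{lemma}
\begin{proof}
Throughout, $O_p$ and $D_{pq}$ are evaluated in $\bB$. Suppose that $s$ is a witness of $\bB$ and $X\subseteq V(\bB)$. By UW3 and UW4,
\begin{equation}\label{eq:new}
T'=(O_s)^X,\qquad X'_p=X\sd D_{sp}
\end{equation}
is a frame of $\bB$. Now let $(T,(X_p))$ be a frame of $\bA$.

If $\bA$ has a witness $s$, apply~\eqref{eq:new} with $X=X_s$. On $\bA$, the orientation $T'$ equals $(T^{X_s})^{X_s}=T$. For a witness $p$ of $\bA$ we get $X'_p\cap V(\bA)=X_s\sd(X_s\sd X_p)=X_p$, as required.

If $\bA$ is plain, its frame consists of $T$ alone. Since the switching class of $\bB$ restricts to that of $\bA$, some member $T'$ of it extends $T$. If $\bB$ is plain too, then $T'$ is the required frame. Otherwise, choose a witness $s$ of $\bB$ and a set $X$ with $T'=(O_s)^X$, and apply~\eqref{eq:new}.

The last statement is the case where $\bA$ is empty.
\end{proof}

\begin{lemma}\label{lem:amalgam}
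Let $\bB_1,\bB_2\in\cK_I^*$ intersect in a common substructure $\bA$. Then there is a structure $\bB\in\cK_I^*$ on $V(\bB_1)\cup V(\bB_2)$ that has both as substructures, and in which every pair of a vertex from $V(\bB_1)\setminus V(\bA)$ and a vertex from $V(\bB_2)\setminus V(\bA)$ is a witness.
\end{lemma}
\begin{proof}
Define $E$ and $\prec$ as the unions of the corresponding relations of $\bB_1$ and $\bB_2$. The witnesses of $\bB$ are those of $\bB_1$, those of $\bB_2$, and the new pairs in the statement. Then UE1 holds. Every plain set lies in $\bB_1$ or in $\bB_2$. Hence UE2 holds, and no $\bL_m$ with $m\notin I$ is created.

By Lemma~\ref{lem:frame}, a frame of $\bA$ extends to a frame $(T_i,(X^i_p))$ of $\bB_i$ for $i=1,2$. Then $T=T_1\cup T_2$ is an orientation of $E$. For a witness $p$ of $\bB$ put
\[
X_p=X^1_p\cup X^2_p,
\]
where $X^i_p$ is read as $\varnothing$ if $p\not\subseteq V(\bB_i)$. Define $O$ and $D$ by~\eqref{eq:frame}, and let $\Sigma$ be the switching class of $T$. The witness axioms follow directly from~\eqref{eq:frame}, and $\Sigma$ contains every $O_p$. So $\bB\in\cK_I^*$.

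It remains to check the restrictions. If $p\subseteq V(\bA)$, then $X_p^1$ and $X_p^2$ have the same intersection with $V(\bA)$. It follows that $X_p\cap V(\bB_i)=X_p^i$ for every witness $p$ of $\bB_i$. Also, $T$ restricts to $T_i$. Therefore $O$, $D$, and $\Sigma$ restrict to those of $\bB_i$.
\end{proof}

\subsection{Characterization and applications}

The class $\cK_I^*$ has finitely many isomorphism types of each size. By Lemma~\ref{lem:amalgam} and Fra\"iss\'e's theorem, it is the age of a homogeneous structure $\bM_I^*$. Let $\bM_I$ be the $\tau$-reduct of $\bM_I^*$, so that $\Age(\bM_I)=\cK_I$. Amalgamating over the empty structure shows that $\bM_I$ is infinite and contains a witness.

Like the betweenness relation of $\mathbb C_3$, each relation $P_n$ has an existential and a universal definition.

\begin{observation}\label{obs:def}
The following are equivalent for a cycle $v_1,\dots,v_n$ of $\bM_I$.
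\begin{itemize}
\item $\bM_I^*\models P_n(v_1,\dots,v_n)$.
\item For some witness $p$, the cycle has an even number of forward edges in $O_p$.
\item For every witness $p$, the cycle has an even number of forward edges in $O_p$.
\end{itemize}
In particular, $\Aut(\bM_I)=\Aut(\bM_I^*)$.
\end{observation}
\begin{proof}
For any witness $p$, the substructure on $p\cup\{v_1,\dots,v_n\}$ is a switched structure. Its switching class therefore contains the restriction of $O_p$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\varphi\colon\bA\to\bA'$ be an isomorphism between finite substructures of $\bM_I$.
\begin{enumerate}
\item If $\bA$ is not a rooted odd cycle, then $\varphi$ extends to an automorphism of $\bM_I$.
\item If $\bA$ is a rooted odd cycle with reflection $\rho$, then exactly one of $\varphi$ and $\varphi\circ\rho$ extends to an automorphism of $\bM_I$.
\end{enumerate}
\end{lemma}
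\begin{proof}
Let $\Sigma$ and $\Sigma'$ be the switching classes that $\bM_I^*$ induces on $\bA$ and $\bA'$. By Observation~\ref{obs:def} and the homogeneity of $\bM_I^*$, an isomorphism $\bA\to\bA'$ extends if and only if it maps $\Sigma$ to $\Sigma'$.

If $\bA$ contains a witness $p$, then $\varphi$ maps $O_p\in\Sigma$ to $O_{\varphi(p)}\in\Sigma'$, so $\varphi$ extends. If $\bA$ is a forest, it has only one switching class, and again $\varphi$ extends. Otherwise $\bA$ is plain and has a cycle, so it is a rooted odd cycle by Lemma~\ref{lem:cycle}. It then has two switching classes, which $\rho$ exchanges (Observation~\ref{obs:switch}). Hence exactly one of $\varphi$ and $\varphi\circ\rho$ maps $\Sigma$ to $\Sigma'$.
\end{proof}

\begin{theorem}\label{thm:main}
For every set $I$ of positive integers, the structure $\bM_I$ is set-homogeneous and primitive. Moreover,
\begin{enumerate}
\item $\bM_I$ is $n$-homogeneous if and only if $n\notin\{2m+1\colon m\in I\}$, and
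\item $\bM_I$ is homogenizable if and only if $I$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Set-homogeneity and the first item follow from Lemma~\ref{lem:extend}, because $\bL_m$ embeds into $\bM_I$ exactly when $m\in I$.

Suppose that $I$ is finite, and add the definable relations $P_{2m+1}$ for $m\in I$. An isomorphism between rooted odd cycles that preserves these relations preserves the switching class, so it extends. By Lemma~\ref{lem:extend}, the expansion is homogeneous.

Suppose that $I$ is infinite. Given $r$, choose $m\in I$ with $2m+1>r$. Let $a$ enumerate a copy of $\bL_m$ in $\bM_I$, and let $b=\rho(a)$. Any $r$ entries of $a$ induce a forest, so by Lemma~\ref{lem:extend} the restriction of $\rho$ to them extends to an automorphism. Thus $a$ and $b$ are $r$-equivalent. They are not conjugate: the identity of the copy extends, and so $\rho$ does not. By Observation~\ref{obs:equiv}, $\bM_I$ is not homogenizable.

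Finally, we prove primitivity. By Lemma~\ref{lem:extend}, $\Aut(\bM_I)$ is transitive on vertices and on ordered pairs in $W$. Let $\sim$ be an invariant equivalence relation with $x\sim y$ for some $x\ne y$. Apply Lemma~\ref{lem:amalgam} to two copies of $\{x,y\}$ over $\{x\}$. By the homogeneity of $\bM_I^*$ we obtain a vertex $y'$ such that $(x,y')$ is conjugate to $(x,y)$ and $\{y,y'\}$ is a witness. Then $y\sim y'$, and hence $W$ is contained in $\sim$. Amalgamating with a single vertex over the empty structure shows that any two vertices have a common $W$-neighbour. So $\sim$ is the full relation.
\end{proof}

When $I$ contains all positive integers, the class $\cK_I$ is defined by the edge and witness axioms alone. This solves the first problem in a strong form.

\begin{corollary}\label{cor:bounded}
There is a primitive set-homogeneous structure with a finite relational signature that is not homogenizable, and whose age is described by forbidden substructures on at most seven vertices.
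\end{corollary}

Distinct sets $I$ give distinct ages. Taking $I$ infinite, or $I=\{m\}$, we obtain the following.

\begin{corollary}
There are $2^{\aleph_0}$ pairwise non-isomorphic set-homogeneous $\tau$-structures that are not homogenizable. For every $k$ there is a set-homogeneous $\tau$-structure that is $n$-homogeneous for all $n\le k$ but is not homogeneous.
\end{corollary}

\section{On interpreting infinite groups}
\label{sec:groups}

By Theorem~\ref{thm:main}, the second problem cannot be solved by homogenizing the structure and applying Macpherson's theorem. We count orbits instead, with the help of two classical results.

\begin{theorem}[Hall and Kulatilaka~\cite{hk}, Kargapolov~\cite{kargapolov}]\label{thm:hk}
Every infinite locally finite group has an infinite abelian subgroup.
\end{theorem}

A surjection $u\colon[b]\to[a]$ is \textit{rigid} if $\min u^{-1}(1)<\dots<\min u^{-1}(a)$. A composition of rigid surjections is rigid.

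\begin{theorem}[Graham and Rothschild~\cite{gr}]\label{thm:gr}
For all positive integers $a\le b$ and $k$ there is an $N$ with the following property. For every $k$-colouring of the rigid surjections $[N]\to[a]$ there is a rigid surjection $t\colon[N]\to[b]$ such that all maps $u\circ t$, with $u\colon[b]\to[a]$ a rigid surjection, have the same colour.
\end{theorem}

In this section $p$ denotes a prime. We view an $r\times b$ matrix over $\bF_p$ as the map $[b]\to\bF_p^r$ that lists its columns. The matrix is \textit{full} if this map is onto. The \textit{pattern} of a full matrix is the bijection $[p^r]\to\bF_p^r$ that lists the columns in order of first appearance. So the full matrices with pattern $\beta$ are exactly the maps $\beta\circ u$ with $u$ a rigid surjection.

\begin{lemma}\label{lem:ramsey}
Let $H$ be an infinite vector space over $\bF_p$, let $\chi$ be a colouring of $H^r$ with finitely many colours, and let $b\ge p^r$. Then there is an injective linear map $\iota\colon\bF_p^b\to H$ such that, for every full $r\times b$ matrix with rows $w_1,\dots,w_r$, the colour $\chi(\iota(w_1),\dots,\iota(w_r))$ depends only on the pattern of the matrix.
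\end{lemma}
\begin{proof}
Let $\chi$ have $k_0$ colours and put $a=p^r$. Take $N$ from Theorem~\ref{thm:gr} for $k=k_0^{a!}$, and identify $\bF_p^N$ with a subspace of $H$. Colour a rigid surjection $u\colon[N]\to[a]$ by the function that assigns to each bijection $\beta\colon[a]\to\bF_p^r$ the $\chi$-colour of the tuple of rows of $\beta\circ u$. Let $t\colon[N]\to[b]$ be given by Theorem~\ref{thm:gr}.

Regarding vectors as functions on their coordinates, put $\iota(w)=w\circ t$. This map is linear, and it is injective because $t$ is onto. If $\beta\circ u$ has the rows $w_1,\dots,w_r$, then $\beta\circ(u\circ t)$ has the rows $\iota(w_1),\dots,\iota(w_r)$. By the choice of $t$, their colour does not depend on $u$.
\end{proof}

The next lemma lets us fix the patterns of all choices of $r$ rows with very few columns.

\begin{lemma}\label{lem:prefix}
For fixed $p$ and $r$, and every $n\ge r$, there is an $n\times h$ matrix over $\bF_p$ with $h=O(\log n)$ in which any $r$ distinct rows form a full matrix.
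\end{lemma}
\begin{proof}
Choose the entries independently and uniformly at random. The probability that some $r$ distinct rows miss some column vector is at most $n^rp^r(1-p^{-r})^h$. This is less than $1$ when $h>rp^r\ln(np)$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $\bM$ be an $\omega$-categorical structure that interprets an infinite group. Then there are a prime $p$ and integers $d\ge1$ and $e\ge0$ such that for every fixed $r$, as $n\to\infty$, some $r$-equivalence class of tuples of length $e+dn$ meets at least $p^{(1/4-o(1))n^2}$ orbits.
\end{theorem}
\begin{proof}
Let $\pi\colon\Delta\to\Gamma$ be an interpretation of an infinite group, with $\Delta\subseteq V(\bM)^d$ and with a parameter tuple $c$ of length $e$. The stabilizer of $c$ has finitely many orbits on $\Gamma^k$ for every $k$. It follows that $\Gamma$ has finite exponent. It also follows that $\Gamma$ is locally finite, since for distinct elements $g$ of $\langle g_1,\dots,g_k\rangle$ the tuples $(g_1,\dots,g_k,g)$ lie in distinct orbits.

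By Theorem~\ref{thm:hk}, $\Gamma$ has an infinite abelian subgroup. As its exponent is finite, this subgroup contains an infinite elementary abelian $p$-group $H$ for some prime $p$. We regard $H$ as a vector space over $\bF_p$. Choose any map $s\colon H\to\Delta$ with $\pi(s(v))=v$ for all $v$; neither $H$ nor $s$ needs to be definable.

Fix $r$, and colour $(v_1,\dots,v_r)\in H^r$ by the orbit of $(c,s(v_1),\dots,s(v_r))$. There are finitely many colours. Given $n\ge r$, let $Q$ be an $n\times h$ matrix as in Lemma~\ref{lem:prefix}, and let $\iota$ be given by Lemma~\ref{lem:ramsey} for $b=h+n$.

For each subspace $U\subseteq\bF_p^n$ that contains the columns of $Q$, append $n$ columns to $Q$ so that the resulting matrix $Q_U$ has column space $U$. Let $v^U_i\in H$ be the image under $\iota$ of the $i$-th row of $Q_U$, and put
\[
a_U=\bigl(c,\,s(v^U_1),\dots,s(v^U_n)\bigr).
\]

We first show that the tuples $a_U$ are pairwise $r$-equivalent. Take distinct row indices $i_1,\dots,i_r$. On these rows, every column vector already appears within $Q$. So these rows of $Q_U$ form a full matrix whose pattern does not depend on $U$. By the choice of $\iota$, the orbit of $(c,s(v^U_{i_1}),\dots,s(v^U_{i_r}))$ does not depend on $U$ either. Any $r$ coordinates of $a_U$ lie in a subtuple of this form, which proves the claim.

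Next we show that they are pairwise non-conjugate. An automorphism that maps $a_U$ to $a_{U'}$ fixes $c$. It therefore induces an automorphism of $\Gamma$ that maps $v^U_i$ to $v^{U'}_i$ for every $i$, and so these two sequences satisfy the same linear relations. Since $\iota$ is linear and injective,
\[
\Bigl\{\lambda\in\bF_p^n\colon\sum_i\lambda_iv^U_i=0\Bigr\}=U^\perp .
\]
Hence $U^\perp=(U')^\perp$, and $U=U'$.

The admissible spaces $U$ correspond to the subspaces of a quotient of $\bF_p^n$ of dimension $m\ge n-h$. Counting graphs of linear maps $\bF_p^{\lfloor m/2\rfloor}\to\bF_p^{\lceil m/2\rceil}$ gives at least $p^{\lfloor m^2/4\rfloor}$ of them. The theorem follows because $h=O(\log n)$.
\end{proof}

The constant $1/4$ cannot be improved in general. In an infinite vector space over $\bF_p$, where $d=1$ and $e=0$, the orbits on $n$-tuples correspond to the subspaces of $\bF_p^n$, and there are $p^{(1/4+o(1))n^2}$ of those.

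\begin{corollary}\label{cor:groups}
No infinite group is interpretable, with or without parameters, in a set-homogeneous structure with a finite relational signature.
\end{corollary}
\begin{proof}
A structure that interprets an infinite group is infinite, so we may assume that the given structure is $\omega$-categorical. Let $r\ge2$ bound the arities of its relations. By Observation~\ref{obs:equiv}, an $r$-equivalence class of tuples of length $e+dn$ meets at most $(e+dn)!=2^{O(n\log n)}$ orbits. For large $n$ this is incompatible with the conclusion of Theorem~\ref{thm:count}.
\end{proof}

We close with two questions. Our signature has maximal arity five, because $D$ compares two witnesses at a vertex.

\begin{question}
What is the least $r$ for which there is a non-homogenizable set-homogeneous structure with a finite signature of arity at most $r$?
\end{question}

By Lemma~\ref{lem:extend}, every isomorphism between finite substructures of $\bM_I$ that contain a witness extends to an automorphism. So $\bM_I$ becomes homogenizable once the two vertices of a witness are named. In particular, it is a reduct of a homogeneous structure with a finite relational signature. A positive answer to the following question, combined with~\cite{macpherson}, would give a second proof of Corollary~\ref{cor:groups}.

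\begin{question}
Is every set-homogeneous structure with a finite relational signature a reduct of a homogeneous structure with a finite relational signature?
\end{question}

\end{document}
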